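\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainthm}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\dm}{\mathsf{dim}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Mc}{\widetilde{\mathfrak{M}}_c}
\newcommand{\Ms}{\widetilde{\mathfrak{M}}_s}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}_2}
\newcommand{\PG}{\mathrm{PG}_1}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}

\title[Groups acting on one-dimensional sets]{Primitive permutation groups acting on one-dimensional sets, without stability or pseudofiniteness}
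\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the definably primitive permutation groups on a one-dimensional set in any theory with an additive integer-valued dimension and chain conditions on centralizers and stabilizers. Provided that one point-wise stabilizer of dimension one is close to abelian, the group has a regular abelian normal subgroup, or acts on an affine or projective line over a definable field. This extends Hrushovski's theorem on strongly minimal sets to supersimple and superrosy theories. It also removes pseudofiniteness and the classification of finite simple groups from theorems of Elwes--Jaligot--Macpherson--Ryten and of Zou. In finite rank, the proviso can fail only in the presence of an infinite simple group of odd exponent with finitely many conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,X)$ be a permutation group, that is, a group $G$ acting faithfully on a set $X$, and suppose that it is definable in some structure. It is \textsl{definably primitive} if $G$ is transitive and preserves no definable equivalence relation on $X$ other than equality and the universal one. The point stabilizers are then maximal among proper definable subgroups, and every non-trivial definable normal subgroup is transitive.

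Hrushovski \cite{Hr} proved that, in a stable theory, a connected group acting faithfully and transitively on a strongly minimal set is abelian, or is the affine group of a line, or is $\PGL$ acting on a projective line. This is one of the main sources of fields in geometric stability theory, and it is natural to ask how much of it holds without stability. The o-minimal case is treated in \cite{MMT}. For simple theories, the known analogue assumes that $(G,X)$ is pseudofinite.

\begin{fact}\label{fact-ejmr}(\cite[Theorem 1.3]{EJMR})
Let $(G,X)$ be a pseudofinite definably primitive permutation group with $SU(X)=1$, whose theory is supersimple of finite rank and eliminates $\exists^\infty$ in all imaginary sorts. Then $SU(G)\leq 3$. According as $SU(G)$ is $1$, $2$ or $3$, the group $G$ has a regular abelian normal subgroup, or has the form $F^+\rtimes D$ with $D\leq F^\times$, or lies between $\PSL(F)$ and $\PGaL(F)$. Here $F$ is an interpretable pseudofinite field.
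\end{fact}

Zou \cite{Zou} extended this to pseudofinite groups with an abstract dimension in the sense of Wagner \cite{WD}, for which sets of dimension $0$ may be infinite. In dimension at least $3$ she needs an extra hypothesis (EX), which forbids a definable equivalence relation on $X$ to have infinitely many one-dimensional classes. Both papers use the classification of finite simple groups (CFSG). So does the bound on $SU(G)$ in terms of $SU(X)$ that Karhum\"aki and Ramsey \cite{KR} obtained for pseudofinite groups of finite rank. Karhum\"aki and Wagner \cite{KW} described pseudofinite groups of dimension $3$ without CFSG, when sets of dimension $0$ are finite.

The stable and the pseudofinite proofs each have a tool that is missing in general. A strongly minimal set has a unique generic type, so a large group acting on it is $2$-transitive and contains involutions. In a pseudofinite structure one can count, and quote finite group theory. In an arbitrary supersimple theory a stabilizer may have several infinite orbits, and there is no evident reason for $G$ to contain an involution. We show that neither tool is needed. The classification follows from computations with the dimension, as soon as a single one-dimensional subgroup is close to abelian.

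We now describe the setting. We work in a monster model with imaginaries, and ``definable'' allows parameters.

\begin{definition}
A \textsl{dimension} assigns a natural number $\dm(a/P)$ to each finite tuple $a$ and small set $P$. It is invariant under automorphisms and under reordering $a$, and satisfies:
\begin{enumerate}
\item Algebraicity: $\dm(a/P)=0$ if $a\in\mathrm{acl}(P)$;
\item Additivity: $\dm(ab/P)=\dm(a/Pb)+\dm(b/P)$;
\item Extension: if $P\subseteq P'$ then $\dm(a/P')\leq\dm(a/P)$, and $\dm(a'/P')=\dm(a/P)$ for some $a'\equiv_P a$;
\item Finiteness: $\dm(Y):=\max\{\dm(a/P):a\in Y\}$ exists for every non-empty $P$-definable set $Y$.
\end{enumerate}
It is \textsl{fine} if definable sets of dimension $0$ are finite.
\end{definition}

\begin{remark}
The additive integer-valued dimensions of \cite{WD,Zou} are dimensions in this sense. By the Lascar inequalities, $SU$-rank and thorn $U$-rank are fine dimensions in supersimple and superrosy theories of finite rank. We only need the dimension on $G$, $X$ and definable quotients of their products.
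\end{remark}

We use the same two chain conditions as \cite{Zou}. We write $G_{x_0\dots x_i}$ for a point-wise stabilizer.

\begin{definition}
A group $H$ satisfies the \textsl{$\Mc$-condition} if, for some $d$, there are no $h_0,\dots,h_d\in H$ with $[C_H(h_0,\dots,h_i):C_H(h_0,\dots,h_{i+1})]>d$ for all $i<d$. The \textsl{$\Ms$-condition} on $(G,X)$ is the same statement for the groups $G_{x_0\dots x_i}$ with $x_0,\dots,x_d\in X$.

Let $\mathcal T$ be the class of definably primitive permutation groups $(G,X)$, in a theory with a dimension, such that $\dm(X)=1$, the $\Ms$-condition holds, and all definable sections of $G$ satisfy the $\Mc$-condition.
\end{definition}

The chain conditions are automatic in simple theories and for fine dimensions; see Section \ref{sec-app}.

\begin{definition}
A \textsl{last stabilizer} of $(G,X)$ is the point-wise stabilizer of a finite, possibly empty, subset of $X$, provided it has dimension $1$. A definable group of dimension $1$ is \textsl{wild} if it has no definable finite-by-abelian subgroup of dimension $1$.
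\end{definition}

By Reineke's theorem \cite{Re}, no group of Morley rank $1$ is wild. Our main result says that wild groups are the only obstruction to Hrushovski's theorem.

\begin{mainthm}\label{main}
Let $(G,X)\in\mathcal T$. Then last stabilizers exist. If one of them is not wild, then $\dm(G)\leq 3$ and the following holds.
\begin{enumerate}
\item If $\dm(G)=1$, then $G$ has a definable regular abelian normal subgroup.
\item If $\dm(G)=2$, then there is a definable field $F$ of dimension $1$ such that $(G,X)$ is definably isomorphic to $(F^+\rtimes H,F)$, where $H\leq\Gamma\mathrm{L}_1(F)$ and $\dm(H\cap F^\times)=1$.
\item If $\dm(G)=3$, then there is a definable field $F$ of dimension $1$ such that $(G,X)$ is definably isomorphic to $(H,\PG(F))$, where $\PSL(F)\leq H\leq\PGaL(F)$.
\end{enumerate}
\end{mainthm}

For fine dimensions this gives a version of Fact \ref{fact-ejmr} with no side conditions.

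\begin{corollary}\label{cor-fine}
Let $(G,X)$ be a definably primitive permutation group with $\dm(X)=1$ in a theory with a fine dimension, for instance a supersimple or superrosy theory of finite rank. Then one of the following holds:
\begin{enumerate}
\item $G$ has a definable regular abelian normal subgroup of finite index;
\item $(G,X)$ is definably isomorphic to $(F^+\rtimes D,F)$, where $F$ is a definable field and $D$ has finite index in $F^\times$;
\item $(G,X)$ is definably isomorphic to $(H,\PG(F))$, where $F$ is a definable field and $\PSL(F)\leq H\leq\PGL(F)$;
\item every last stabilizer is, modulo a finite normal subgroup, an infinite group of odd exponent with finitely many conjugacy classes, in which all non-trivial elements have finite centralizers.
\end{enumerate}
Case \textup{(4)} occurs in a given theory if and only if that theory defines a wild group.
\end{corollary}

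Pseudofinite groups are never wild, by a theorem of Wagner. Hence Zou's classification in dimension at least $3$ holds without (EX) and without CFSG (Corollary \ref{cor-psf}).

\begin{remark}
We do not decide whether wild groups exist. As far as we know, it is still open whether every supersimple group of $SU$-rank $1$ is finite-by-abelian-by-finite. By Corollary \ref{cor-fine}, in finite rank the removal of case (4) is equivalent to that problem.
\end{remark}

The proof has three main steps, none of which uses primitivity. In dimension $2$ we find an abelian normal subgroup. The starting point is Fr\'econ's idea \cite{Fr} of studying the cosets of centralizers inside a fibre of the commutator map, followed by a count in the style of the Balog--Szemer\'edi--Gowers theorem. In dimension $3$ we show that the cross-ratio of four points, computed in the affine line attached to a fifth point, is an invariant of the whole group. This yields $\PSL(F)$ with no prior knowledge of involutions. In dimension $4$ three copies of $\PSL$ invert a common torus in incompatible ways.

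Section \ref{sec-gen} contains the general facts on dimensions, and shows that a group in $\mathcal T$ of dimension $k$ is generically $k$-transitive. Section \ref{sec-two} treats dimensions $1$ and $2$. Section \ref{sec-three} treats the higher dimensions and completes the proof of the Main Theorem. The corollaries are derived in Section \ref{sec-app}.

\section{Groups with a Dimension}\label{sec-gen}

Until Section \ref{sec-app} we fix $(G,X)\in\mathcal T$, defined over $\emptyset$, and $H$ denotes a definable section of $G$. Groups act on the right, and $[a,b]=a^{-1}a^b$.

Write $\cl(P)$ for the class of all $e$ with $\dm(e/P)=0$. Say that $a$ and $b$ are \textsl{independent} over $P$ if $\dm(a/Pb)=\dm(a/P)$. Additivity has three consequences that we use constantly:
\begin{itemize}
\item independence is symmetric;
\item adding an element of $\cl(P)$ to $P$ changes no dimension;
\item if $a$ and $b$ are independent over $P$, then $\cl(Pa)\cap\cl(Pb)=\cl(P)$.
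\end{itemize}
An element $a$ of a $P$-definable set $Y$ is \textsl{generic} over $P$ if $\dm(a/P)=\dm(Y)$. A \textsl{copy} of $a$ over $P$ is a realization of $\mathrm{tp}(a/P)$ which is independent over $P$ from everything chosen before it. We name parameters freely, and then $\emptyset$ stands for all that has been named. The canonical parameter of a definable set $Y$ is its \textsl{code} $\code{Y}$.

Suppose a group $K$ acts on a set $Y$, both defined over $P$, and let $a\in Y$. If $k\in K$ is generic over $Pa$, then $ak$ is generic in the orbit $aK$ over $Pa$, so
\begin{equation}\label{eq-orbit}
\dm(ak/P)=\dm(\code{aK}/P)+\dm(aK).
\end{equation}
It follows that an orbit of dimension $\dm(Y)$ has its code in $\cl(P)$. It also follows that a generic element of $Y$ is generic in its orbit over the code of that orbit.

A definable set is \textsl{broad} if its dimension is positive. A definable subset of a group is \textsl{wide} if it has the dimension of the group. Finite intersections of wide subgroups are wide, since $K/(K_1\cap K_2)$ embeds in $K/K_1\times K/K_2$. For definable subgroups we write $A\sim B$ if $A\cap B$ is wide in both. This is an equivalence relation, and for one-dimensional groups it just says that $A\cap B$ is broad.

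\begin{fact}\label{fact-sn}
\leavevmode
\begin{enumerate}
\item (Schlichting; \cite[Theorem 4.2.4]{WS}) If $C\leq H$ is definable and the indices $[C:C\cap C^h]$, $h\in H$, have a finite bound, then $H$ has a definable normal subgroup commensurable with $C$.
\item (Neumann \cite{Ne}) If the sizes of the conjugacy classes of a group have a finite bound, then its derived subgroup is finite.
\end{enumerate}
\end{fact}

The next two lemmas are standard; compare \cite[Section 2]{Zou} and \cite{WD}.

\begin{lemma}\label{lem-c0}
For definable $A,B\leq H$, the set
\[
C^0_B(A):=\{b\in B: C_A(b)\text{ is wide in }A\}
\]
is a definable subgroup. It is wide in $B$ if and only if $C^0_A(B)$ is wide in $A$.
\end{lemma}
\begin{proof}
It is clearly a subgroup. By the $\Mc$-condition it contains a finite tuple whose centralizer $C$ in $H$ satisfies $[C:C_C(b)]\leq d$ for all $b\in C^0_B(A)$. As $A\cap C$ is wide in $A$, our subgroup is defined in $B$ by $[A\cap C:C_{A\cap C}(b)]\leq d$. Each of the two wideness conditions says that some independent generic elements of $A$ and $B$ commute.
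\end{proof}

Put $C^0(A):=C^0_H(A)$, which depends only on the $\sim$-class of $A$, and $Z^0(H):=C^0(H)$. Call $H$ \textsl{almost abelian} if $Z^0(H)$ is wide. Call it \textsl{reduced} if $Z^0(H)=1$, that is, if all non-trivial conjugacy classes are broad. Every definable normal subgroup of dimension $0$ lies in $Z^0(H)$. If $Z^0(H)$ has dimension $0$, then $H/Z^0(H)$ is reduced. If $H$ is reduced, so are its wide subgroups, and by Lemma \ref{lem-c0} no broad subgroup $A$ has $C^0(A)$ wide.

\begin{lemma}\label{lem-fba}
If $H$ is almost abelian, then it has a wide definable normal finite-by-abelian subgroup. A group of dimension $1$ is wild if and only if it is not almost abelian.
\end{lemma}
\begin{proof}
Let $Z=Z^0(H)$ be wide. As above, some finite tuple from $Z$ has a wide centralizer $C$ with $[C:C_C(z)]\leq d$ for all $z\in Z$. Since $Z$ is normal, Schlichting's theorem gives a definable normal subgroup $N$ commensurable with $C$. The group $N\cap Z$ is wide, and it is finite-by-abelian by Neumann's theorem. Conversely, a wide finite-by-abelian subgroup of $H$ lies in $Z^0(H)$.
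\end{proof}

In a pseudofinite structure, injective definable endomorphisms are surjective. The following lemma is our substitute.

\begin{lemma}\label{lem-onto}
Let $F$ be a definable field, $D\leq F^\times$ a broad definable subgroup, and $A\leq F^+$ a definable $D$-invariant subgroup of dimension $1$. Suppose some definable section $J$ of $G$ is an extension of $A$ by $D$, with $D$ acting by multiplication. Let $R$ be the ring generated by $D$. If $F$ is the fraction field of $R$, and in particular if $\dm(F)=1$, then $A=F$.
\end{lemma}
\begin{proof}
If $\dm(F)=1$ and $s\in F$, then the map $(\lambda,\mu)\mapsto\lambda+s\mu$ on $D^2$ is not injective, so $s$ is a fraction of elements of $R$.

It suffices to show that $rA=A$ for all non-zero $r\in R$. Suppose this fails for $r$. Multiplying $A$ by a scalar, we may assume $1\in A\setminus rA$. For non-zero $s\in R$ put $D(s)=\{\lambda\in D:\lambda-1\in sA\}$. This is the stabilizer of a point of the zero-dimensional group $A/sA$, so it is wide in $D$. Starting from $s_0=1$, choose $\lambda_i\in D(s_i)\setminus\{1\}$ and put $s_{i+1}=s_i(\lambda_i-1)r$. As $1\notin rA$, we have $\lambda_i\notin D(s_{i+1})$. So the chain of the $D(s_i)$ is strictly descending.

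By compactness there is $s\in F^\times$ with $(s/s_i)A\leq A$ for all $i$. In $J/sA$, the centralizer of $s/s_i+sA$ is the preimage of $D(s_i)$. A sparse enough subsequence contradicts the $\Mc$-condition.
\end{proof}

We turn to the action on $X$.

\begin{definition}
Let $H\leq G$ be definable, of dimension $k\geq1$. We call $(H,X)$ a \textsl{$k$-action} if $\dm(H_{x_1\dots x_k})=0$ for all independent generic $x_1,\dots,x_k\in X$. It is \textsl{tame} if $H_{x_1\dots x_{k-1}}$ is almost abelian for some independent generic $x_1,\dots,x_{k-1}$.
\end{definition}

Fixing a point lowers the dimension by at most $1$. So in a $k$-action the stabilizer of $j\leq k$ independent generic points has dimension $k-j$. For $j<k$ it gives a $(k-j)$-action over these points. We do not assume that $H$ is transitive.

\begin{lemma}\label{lem-genpos}
$(G,X)$ is a $k$-action, where $k=\dm(G)$. It is tame if some last stabilizer is not wild.
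\end{lemma}
\begin{proof}
We begin as in \cite[Section 4]{Zou}. By the $\Ms$-condition, the stabilizer $K$ of some finite tuple has all its orbits of size at most $d$. By Schlichting's theorem, $K$ is commensurable with a definable normal subgroup. That subgroup has finite orbits, so it is trivial, and $K$ is finite.

For $Z\subseteq X$, choose a finite tuple $\bar z$ from $Z$ with $\dm(G_{\bar z})$ minimal. The $\sim$-class of $G_{\bar z}$ does not depend on the choice. Define the \textsl{rank} of $Z$ to be $k-\dm(G_{\bar z})$, and its \textsl{span} to be the set of points whose $G_{\bar z}$-orbit has dimension $0$. Call spans \textsl{flats}. The span of $Z$ contains $Z$ and has the same rank, and adding a point outside it raises the rank by exactly $1$. Hence an intersection of flats is a flat, and is equal to a finite subintersection. By the first paragraph, $X$ has rank $k$.

Flats are definable. Indeed, by the $\Ms$-condition a non-empty flat $\Sigma$ contains a tuple $\bar z$ with $|yG_{\bar z}|\leq d$ for all $y\in\Sigma$, and this condition defines $\Sigma$. By invariance, a flat is definable over any tuple that spans it.

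Let $\Sigma$ be a broad flat of minimal rank $r$. Any $r$ independent generic points of $\Sigma$ span it, because flats of smaller rank have dimension $0$. Using two such tuples, independent from each other, we see that $\code{\Sigma}\in\cl(\emptyset)$. The same holds for every translate $\Sigma g$. For $y\in X$, let $\Sigma_y$ be the intersection of the translates containing $y$. It is a finite intersection, so $\code{\Sigma_y}\in\cl(\emptyset)$. The definable $G$-invariant equivalence relation $\Sigma_y=\Sigma_{y'}$ therefore cannot be equality, and so it is universal. As $y\in\Sigma_y$, we get $\Sigma=X$.

Thus all flats of rank less than $k$ have dimension $0$. Hence any $k$ independent generic points have rank $k$, as required.

A last stabilizer is wide in $G_{\bar z}$ for some tuple $\bar z$ of length and rank $k-1$. If it is not wild, then $G_{\bar z}$ is almost abelian. The orbit of $\bar z$ has dimension $k-1$, so for generic $g$ the tuple $\bar zg$ consists of independent generic points.
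\end{proof}

\begin{lemma}\label{lem-z0}
If $(H,X)$ is a $k$-action with $k\geq2$, then $Z^0(H)$ has dimension $0$. In particular, $G$ is reduced if $\dm(G)\geq 2$.
\end{lemma}
\begin{proof}
Suppose $Z=Z^0(H)$ is broad. Among any $k$ independent generic points there is then one, say $x$, with a broad $Z$-orbit. For $z\in Z$ generic over $x$, the points $x$ and $xz$ are independent generic. Their stabilizer contains $H_x\cap C_H(z)$, which has dimension $k-1$. This is a contradiction. The last statement holds because non-trivial definable normal subgroups of $G$ are transitive, hence broad.
\end{proof}

\section{Permutation Groups of Dimension 1 and 2}\label{sec-two}

In dimension $1$ the argument of \cite{Zou} applies.

\begin{theorem}\label{thm-1}
If $\dm(G)=1$ and $G$ is not wild, then $G$ has a definable regular abelian normal subgroup.
\end{theorem}
\begin{proof}
Take a wide definable normal finite-by-abelian subgroup $A$, by Lemma \ref{lem-fba}. Its derived subgroup is finite and normal in $G$, hence trivial. So $A$ is abelian and transitive, and therefore regular.
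\end{proof}

The next theorem plays the role that the solubility of groups of rank $2$ plays in the stable and pseudofinite cases.

\begin{theorem}\label{thm-normal}
Let $H$ be reduced of dimension $2$, with an almost abelian definable subgroup $T$ of dimension $1$. Then $H$ has a definable abelian normal subgroup $A$ of dimension $1$ with $C^0(A)=A$.
\end{theorem}
\begin{proof}
Replacing $T$ by $Z^0(T)$, we may assume that $C_T(t)$ is wide in $T$ for all $t\in T$. Non-trivial elements of $H$ have centralizers of dimension at most $1$, so $C_H(t)\sim T$ for $1\neq t\in T$. Call a one-dimensional definable subgroup $C$ \textsl{generically normal} if $C^h\sim C$ for some $h$ which is generic in $H$ over the parameters of $C$.

\begin{claim}\label{cl-enough}
It suffices to find $k\neq1$ such that $C=C_H(k)$ is one-dimensional and generically normal.
\end{claim}
\begin{proof}
We first show that any two one-dimensional definable subgroups $A_1,A_2$ with wide normalizers satisfy $A_1\sim A_2$. Suppose not. Intersecting with both normalizers, we may assume that $A_1$ and $A_2$ are normal in a wide subgroup. That subgroup is reduced, so $A_1\cap A_2=1$. Then $A_1\times A_2$ is wide, and its intersection with $T$ has a broad projection to one factor, say $A_1$. A non-trivial element of this projection centralizes $A_2$ and a broad subgroup of $A_1$. This is impossible in a reduced group.

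Now let $A_1=C^0(C)$. It is normalized by every $h$ with $C^h\sim C$, so its normalizer is wide. It contains $k$, hence a broad set of conjugates of $k$. It is not wide, so it has dimension $1$. The group $A=C^0(A_1)$ also has a wide normalizer and is not wide, and by Lemma \ref{lem-c0} it contains a wide subgroup of $C$. By the first paragraph $A\sim A_1$, so $A=C^0(A)$. Likewise $A^g\sim A$ for all $g\in H$, so $A$ is normal.

Name the parameters of $A$, and let $a,b$ be independent generic in $A$. All conjugacy classes of $A$ have dimension $0$, so $[a,b]\in\cl(a)\cap\cl(b)=\cl(\emptyset)$. This also applies to $a^h,b^h$ for $h$ generic over $a,b$. So the $H$-class of $[a,b]$ has dimension $0$, and $[a,b]=1$. Finally let $a,b\in A$ be arbitrary, and let $u,v$ be independent generic over them. Both $au$ and $u$ commute with both $bv$ and $v$. Hence $a$ commutes with $b$.
\end{proof}

\begin{claim}\label{cl-class}
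Let $C$ be a definable subgroup and $K$ a conjugacy class, both of dimension $1$. If $K\cap C$ is broad, then $C$ is generically normal.
\end{claim}
\begin{proof}
Work over parameters for $C$ and $K$. Take independent generic $n,n'\in K\cap C$, and take $h$ generic over them in the one-dimensional set $\{h:n^h=n'\}$. Then $\dm(h/n)=2$, so $h$ is generic and independent from $n$. As $n\in C\cap C^{h^{-1}}$, this intersection is broad.
\end{proof}

By Claim \ref{cl-enough} we may assume that $T$ is not generically normal. The group $L=C^0(T)$ contains $T$ and is not wide, so $L\sim T$. Its normalizer is $N=\{h:T^h\sim T\}$, which is not wide either, so $N\sim T$. By Claim \ref{cl-class},
\begin{equation}\label{eq-KN}
\dm(K\cap N)=0\quad\text{for every one-dimensional class $K$ that meets $N$.}
\end{equation}

Call $a\in H$, or its class, \textsl{special} if $a^H$ has dimension $1$ and $\code{a^H}\in\cl(\emptyset)$. By \eqref{eq-orbit}, an element $a\neq1$ is special as soon as $\dm(a^f)\leq1$ for some $f$ generic over $a$. If $a$ is special and $\dm(a)=1$, then $a\notin N$ by \eqref{eq-KN}. In particular $a\notin L$, so $C_T(a)$ has dimension $0$.

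Call a special class $K$ \textsl{good} if there is a one-dimensional class $K'$ such that $\{b\in K':ab\in K'\}$ is broad for some, hence every, $a\in K$.

\begin{claim}\label{cl-good}
There is a good class.
\end{claim}
\begin{proof}
Take independent generic $t,s\in T$ and $h,h'\in H$, and put $x=t^h$ and $y=s^{h'}$. Then $\dm(x/t)=1$, and $t\in\cl(x)$ by \eqref{eq-KN}. So $x$ is generic in $H$. Similarly $y$ is generic, and it is independent from $x$. Let $g=[x,y]$. From $x^y=xg$ and $y^x=yg^{-1}$ we get $\dm(g/x)=\dm(g/y)=1$.

Suppose that $\dm(g)=2$. Then $\dm(x/g)=\dm(y/g)=\dm(y/x,g)=1$. Let $y'$ be a copy of $y$ over $x,g$. Then $\dm(x,y,y'/g)=3$, so $\dm(x/g,y,y')\geq1$. Now $x$ lies in the set of all $v$ with $y^v=yg^{-1}$ and $(y')^v=y'g^{-1}$, which is a coset of $C_H(y,y')$. Hence $C_H(y,y')$ is broad. The element $u=y'y^{-1}$ centralizes it, so $u\in C^0(C_H(y))=L^{h'}$. Also $u\in C_H(x)$, since $x^{y'}=xg=x^y$. As $\dm(u/x,y)=1$, we obtain
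\[
T^h\sim C_H(x)\sim C^0(C_H(y))\sim T^{h'}.
\]
This is impossible, because $h(h')^{-1}$ is generic.

So $\dm(g)=1$. Conjugating $x$ and $y$ by a further generic element preserves the whole situation, so $g$ is special. Moreover $x$ is generic over $g$, so it is generic in $K'=x^H$ over $g,\code{K'}$. Since $gx=x^{yx}\in K'$, the class of $g$ is good.
\end{proof}

\begin{claim}\label{cl-bsg}
Let $a$ lie in a good class, and let $\dm(a/P)=1$. There is $P'\supseteq P$ with $\dm(a/P')=1$ such that $a(a')^{-1}$ is special whenever $a'\equiv_{P'}a$ and $\dm(a'/P'a)=1$.
\end{claim}
\begin{proof}
Let $K=a^H$. Choose $K'$ as in the definition, with its code independent from $P,a$ over $\code K$. Take $b$ generic in $\{b\in K':ab\in K'\}$ over all this, and let $P'=P\cup\{\code K,\code{K'},b\}$.

For $a'$ as in the statement, $a,a',b$ are independent generic in $K,K,K'$ over the two codes, and $ab,a'b\in K'$. These conditions are preserved under conjugation by a generic element. So it is enough to deduce from them that $\dm(a(a')^{-1})\leq1$. Over the codes, $(a,a',b)$ has dimension $3$ and $(ab,a'b)$ has dimension at most $2$. Hence $\dm(a,a'/ab,a'b)\geq1$. As $a(a')^{-1}=(ab)(a'b)^{-1}$ and $\dm(a,a')=2$, the claim follows.
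\end{proof}

We now construct $k$. We write $n^{-\tau}$ for $(n^\tau)^{-1}$. Fix a good class $K$ and name its code. Let $n\in K$ be generic. The orbit $n^T$ is broad, so its code lies in $\cl(\emptyset)$, and we name it too. By Claim \ref{cl-bsg} there is $\tau\in T$ with $\dm(n^\tau/n)=1$ such that $c=nn^{-\tau}$ is special. Then $\dm(c)=\dm(n/c)=\dm(n^\tau/c)=1$. As $c\,n^\tau=n$, the class of $c$ is good. Let $(n^\lambda,n^\mu)$, with $\lambda,\mu\in T$, be a copy of $(n,n^\tau)$ over $c$. Then $\dm(\lambda/\tau)=1$ and
\begin{equation}\label{eq-id}
c=nn^{-\tau}=n^\lambda n^{-\mu}.
\end{equation}

Let $P=\{\tau,\lambda,\mu\}$. Replace $n$ and $c$ by their conjugates under an element of $C_T(\tau,\lambda,\mu)$ which is generic over $P,n$. This preserves \eqref{eq-id}. Since $C_T(n)$ and $C_T(c)$ have dimension $0$, we now have $\dm(n/P)=\dm(c/P)=1$, and so $\cl(Pn)=\cl(Pc)$.

Apply Claim \ref{cl-bsg} to $n$ and then to $c$, and let $m$ be a copy of $n$ over the resulting set. Then $nm^{-1}$ is special, and hence so are
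\[
d=n^{-1}m\qquad\text{and}\qquad e=(nn^{-\tau})(mm^{-\tau})^{-1}.
\]
Both have dimension $1$ over $P$. It follows that $\dm(n/P,d)=1$ and that $C_T(e)$ has dimension $0$. Using \eqref{eq-id} for $n$ and for $m=nd$, we compute
\[
e=n^\lambda n^{-\mu}m^\mu m^{-\lambda}=n^\lambda d^\mu d^{-\lambda}n^{-\lambda}.
\]
Thus
\begin{equation}\label{eq-z}
z:=e^{\lambda^{-1}}=nwn^{-1},\qquad\text{where } w=d^{\mu\lambda^{-1}}d^{-1}.
\end{equation}

The orbit of $e$ under $C_T(\lambda)$ is broad, so its code lies in $\cl(P)$. Let $(n',e')$ be a copy of $(n,e)$ over $P$, $d$ and this code. Then $e'=e^\rho$ for some $\rho\in C_T(\lambda)$. Since $w$ is defined over $P,d$, equation \eqref{eq-z} gives
\[
z^\rho=n'w(n')^{-1}=z^{n(n')^{-1}}.
\]
So $k=n(n')^{-1}\rho^{-1}$ centralizes $z$.

We have $k\neq1$. Indeed, $n'=n^\sigma$ for some $\sigma\in T$ with $\dm(\sigma/n)=1$. If $k=1$, then $n\sigma n^{-1}=\sigma\rho^{-1}\in T$. Then $T\cap T^n$ is broad and $n\in N$, which is false.

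Finally, $(n,m,n')$ has dimension $3$ over $P$, and it lies in $K^3$. So it is independent from $\lambda$ over $\tau$. The elements $e$ and $e'$ are definable over $\tau,n,m,n'$, and $\rho\in\cl(e,e')$. Therefore $\dm(\lambda/e,k)=1$, and so $\dm(z/e,k)=1$. This shows that $C_H(k)\cap e^H$ is broad. Hence $C_H(k)$ is one-dimensional, and it is generically normal by Claim \ref{cl-class}.
\end{proof}

Next we produce the field. The linearization is the usual one; compare \cite{WD} and \cite[Section 3]{Zou}. Lemma \ref{lem-onto} and a dimension count replace pseudofiniteness and Wedderburn's theorem.

\begin{proposition}\label{prop-aff}
Let $(H,X)$ be a tame $2$-action. There are a definable field $F$ of dimension $1$ and a definable action $h\mapsto\bar h$ of $H$ on $F$ by maps in $\mathrm{A}\Gamma\mathrm{L}_1(F)$, with the following properties.
\begin{enumerate}
\item The kernel is $Z^0(H)$. Some wide definable normal subgroup $B$ of $H$, containing the kernel, has image $F^+\rtimes D$ with $D\leq F^\times$ broad.
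\item There are a definable $H$-invariant set $Y\subseteq X$ containing all broad orbits, and a definable equivariant map $\alpha\colon Y\to F$, such that $p\in\cl(\alpha(p))$ for every generic $p\in X$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem-z0}, the group $\bar H=H/Z^0(H)$ is reduced of dimension $2$. Let $A\leq \bar H$ be given by Theorem \ref{thm-normal}. Then $Q=\bar H/A$ has dimension $1$ and acts faithfully on $A$. Each non-trivial element of $A$ has a zero-dimensional stabilizer in $Q$, because $\bar H$ is reduced.

Let $p\in X$ have a broad orbit, and let $\bar H_p$ be the image of $H_p$. If $\bar H_p\sim A$, then any two points of $pH$ have a broad common stabilizer, which is impossible in a $2$-action. So $\bar H_p\cap A$ has dimension $0$. It is invariant under a broad subgroup of $Q$, so it is trivial. By tameness, it follows that $Q$ is almost abelian. Let $D=Z^0(Q)$, and let $J$ be its preimage in $\bar H$.

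Write $A$ additively, and let $R$ be the ring of endomorphisms of $A$ generated by $D$. Each $r\in R$ commutes with a wide definable subgroup of $D$. So its kernel and its image are each trivial or broad. Their dimensions add up to $1$, so $r$ is zero or injective. In particular $R$ is a domain, and its elements are determined by their value at any non-zero point.

Let $a,b\in A$ be non-zero and let $C\leq D$ be wide and definable. The map $(c,c')\mapsto ac+bc'$ from $C^2$ to $A$ is not injective, so
\begin{equation}\label{eq-ore}
au=bv\quad\text{for some non-zero } u,v\in C-C.
\end{equation}
Given non-zero $r,s\in R$, choose $C$ commuting with $r$, and take $b=as$. Then $u=sv$, and $(rs-sr)v=ru-ur=0$. So $R$ is commutative. Let $F$ be its fraction field. By \eqref{eq-ore}, $A$ embeds in $F$ as an $R$-module, and every element of $F$ has the form $u/v$ with $u,v\in D-D$. Thus $F$ and the embedding are definable. By Lemma \ref{lem-onto}, $A=F$. As $Q$ normalizes $D$, it acts semilinearly on $F$.

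If $t\in J\setminus A$, then $a\mapsto[t,a]$ is a bijection of $A$, so the coset $At$ is a single $A$-conjugacy class. Hence $J=A\rtimes C_J(t)$, and $A$ permutes the complements $C_J(t)$ regularly. Identify the set of these complements with $F$. Then $\bar H$ acts on it faithfully by maps in $\mathrm{A}\Gamma\mathrm{L}_1(F)$, and $J$ acts as $F^+\rtimes D$. This proves (1), with $B$ the preimage of $J$.

Let $Y$ be the set of $p\in X$ such that $\bar H_p\cap J$ fixes exactly one point of $F$, and call that point $\alpha(p)$. If $p$ has a broad orbit, then $\bar H_p\cap J$ is broad and meets $A$ trivially. So it is abelian and lies in a complement, and $p\in Y$. On the orbit of $p$ the map $\alpha$ is an equivariant surjection onto $F$, so its fibres there have dimension $0$. As $\code{pH}\in\cl(\emptyset)$, we get $p\in\cl(\alpha(p))$.
\end{proof}

\begin{theorem}\label{thm-2}
If $(G,X)$ is a tame $2$-action, then it is as in part \textup{(2)} of the Main Theorem.
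\end{theorem}
\begin{proof}
Since $G$ is reduced, its action on $F$ in Proposition \ref{prop-aff} is faithful, and it includes all translations. The map $\alpha\colon X\to F$ is equivariant and onto. It is injective by definable primitivity.
\end{proof}

\section{Permutation Groups of Dimension $\geq3$}\label{sec-three}

In a tame $3$-action, the stabilizer of a generic point gives an affine coordinate on almost all of $X$. We show that a wide subgroup acts on this coordinate by M\"obius transformations.

\begin{proposition}\label{prop-proj}
Let $(H,X)$ be a tame $3$-action. There are a definable field $F$ of dimension $1$, a wide definable subgroup $S\leq H$, a definable epimorphism $\pi\colon S\to\PSL(F)$ with kernel $Z^0(H)$, and a definable partial map $\alpha\colon X\to F$, with the following property. For every generic $p\in X$, we have $p\in\cl(\alpha(p))$, and $\pi(S_p)$ fixes $\alpha(p)$.
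\end{proposition}
\begin{proof}
Choose a generic $x$ such that $(H_x,X)$ is a tame $2$-action. Let $F,B,Y,\alpha$ be given by Proposition \ref{prop-aff} for this action, and name $x$ and all their parameters. For $b\in B$ write $\bar b\colon\xi\mapsto\chi(b)\xi+\beta(b)$, and let $U=\ker\chi$. The group $\PGL(F)$ acts on $F\cup\{\infty\}$ on the right.

Call $g\in H$ \textsl{transversal} if the pair $(x,xg)$ has a one-dimensional stabilizer. This holds whenever some $H$-translate of the pair is independent generic over the parameters of $(H,X)$, and in particular when $g$ is generic. For transversal $g$, the double coset $BgB$ is wide, and $xg$ and $xg^{-1}$ lie in $Y$. Put
\[
r_g=\alpha(xg^{-1}),\qquad s_g=\alpha(xg),\qquad T_g=\{t\in B:t^g\in B\}.
\]
The group $T_g$ has dimension $1$. For $t\in T_g$, the map $\bar t$ fixes $r_g$ and the map $\overline{t^g}$ fixes $s_g$. In particular, $\chi$ has a zero-dimensional kernel on $T_g$.

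For $g\in H$ and $m\in\PGL(F)$, let
\[
E(g,m)=\{p\in Y: pg\in Y\text{ and }\alpha(pg)=\alpha(p)m\}.
\]
Call $m$ a \textsl{branch} of $g$ if $E(g,m)$ is broad.

\begin{claim}\label{cl-branch}
If $m$ is a branch of $g$, then $m\in\cl(g)$ and $g\in\cl(m)$. A transversal element has no affine branch.
\end{claim}
\begin{proof}
Let $\bar p$ be a triple of independent generic points of $E(g,m)$ over $g,m$. Then $m$ is definable over $g,\bar p$, and $\bar p$ is independent from $g,m$. So $m\in\cl(g)$. Also $\bar pg\in\cl(\bar p,m)$, and $g\in\cl(\bar p,\bar pg)$ because the stabilizer of $\bar p$ has dimension $0$. So $g\in\cl(m)$.

If a transversal $g$ has an affine branch, then so does a generic element of $BgB$. This element has dimension $3$, whereas the affine group has dimension $2$.
\end{proof}

\begin{claim}\label{cl-shape}
Let $g$ be transversal and have a branch. Then every branch of $g$ has the form
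\[
\xi\mapsto s_g+\frac{\kappa}{\xi-r_g}\qquad(\kappa\in F^\times),
\]
and every point $p$ generic over $g$ lies in $E(g,m_p)$ for some branch $m_p$.
\end{claim}
\begin{proof}
Let $m$ be a branch, and let $q\in E(g,m)$ be generic over $g,m$. The orbit $qT_g$ is broad. Let $qt$, with $t\in T_g$, be a copy of $q$ over $g$, $m$ and the code of this orbit. Then $t$ is generic in $T_g$ and independent from $q$ over $g,m$. From $(qt)g=(qg)t^g$ we get $\alpha(q)\,\bar t\,m=\alpha(q)\,m\,\overline{t^g}$. As $\alpha(q)$ is generic over $g,m,t$, these two M\"obius transformations are equal. So the subgroup
\[
T'=\{t\in T_g:\bar t\,m=m\,\overline{t^g}\}
\]
is broad. Choose $t\in T'$ with $\chi(t)\neq1$. Comparing fixed points, we see that $m$ maps $\{r_g,\infty\}$ onto $\{s_g,\infty\}$. As $m$ is not affine, it has the stated form.

Given $p$, let $m_p$ be the map of this form that sends $\alpha(p)$ to $\alpha(pg)$. It differs from $m$ by a dilation with centre $s_g$, so $\bar t\,m_p=m_p\,\overline{t^g}$ for all $t\in T'$. Hence $E(g,m_p)$ contains the broad set $pT'$.
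\end{proof}

\begin{claim}\label{cl-cross}
Some generic element of $H$ has a branch.
\end{claim}
\begin{proof}
Choose and name a generic $c\in H$. Let $o=xc$ and $T=B\cap B^c$, and translate the coordinate so that $\alpha(o)=0$. For $u\in U$ and $t\in T$ we then have $\alpha(ou)=\beta(u)$ and $\beta(u^t)=\chi(t)\beta(u)$. Choose and name a generic $w\in U$, and put $a=cwc^{-1}$. This element is transversal, since $(x,xa)c=(o,ow)$.

Let $\Gamma=\{(\chi(b),\chi(b')):b,b'\in B,\ bab'=a\}$, a subgroup of the abelian group $D^2$, where $D=\chi(B)$. There is a well-defined map
\[
\delta\colon BaB\to D^2/\Gamma,\qquad \delta(bab')=(\chi(b),\chi(b'))\Gamma.
\]
It satisfies $\delta(bfb')=\delta(f)\cdot(\chi(b),\chi(b'))\Gamma$ for $f\in BaB$ and $b,b'\in B$. For $t\in T$ we have $ctc^{-1}\in B$ and $cw^tc^{-1}=(ctc^{-1})^{-1}a(ctc^{-1})$. So
\[
\Psi(t):=\delta(cw^tc^{-1})=\bigl(\chi(ctc^{-1})^{-1},\chi(ctc^{-1})\bigr)\Gamma
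\]
is a homomorphism on $T$.

The kernel of $\Psi$ has dimension $0$. Otherwise $(\lambda^{-1},\lambda)\in\Gamma$ for a broad set of $\lambda$, which means that $T'=\{b\in T_a:\chi(b^a)=\chi(b)\}$ is broad. Take a generic $p$, and let $m$ be the affine map with $r_a\mapsto s_a$ and $\alpha(p)\mapsto\alpha(pa)$. Then $\bar b\,m=m\,\overline{b^a}$ for $b\in T'$, so $pT'\subseteq E(a,m)$. This contradicts Claim \ref{cl-branch}.

The orbit $w^T$ is wide in $U$. So there are independent generic $u_1,v_1\in U$ with $u_1v_1^{-1}\in w^T$. Let $v_2$ be a copy of $v_1$ over $u_1$, and let $u_2$ be a copy of $u_1$ over $v_1,v_2$. These four elements are independent generic, and $u_iv_j^{-1}=w^{t_{ij}}$ for some $t_{ij}\in T$. Put
\[
g_i=cu_i,\quad h_j=cv_j,\quad p_i=xg_i,\quad q_j=xh_j,\quad t=t_{11}t_{22}t_{12}^{-1}t_{21}^{-1}.
\]
The points $p_1,p_2,q_1,q_2$ are independent generic, and $\alpha(p_i)-\alpha(q_j)=\chi(t_{ij})\beta(w)$. So the cross-ratio of their coordinates is
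\[
\frac{(\alpha(p_1)-\alpha(q_1))(\alpha(p_2)-\alpha(q_2))}{(\alpha(p_1)-\alpha(q_2))(\alpha(p_2)-\alpha(q_1))}=\chi(t).
\]
On the other hand,
\[
\Psi(t)=\delta(g_1h_1^{-1})\,\delta(g_2h_2^{-1})\,\delta(g_1h_2^{-1})^{-1}\,\delta(g_2h_1^{-1})^{-1}.
\]
The right-hand side depends only on the tuple of cosets $\omega=(Bg_1,Bg_2,Bh_1,Bh_2)$. It does not change when $\omega$ is translated by an element of $H$. Hence $\Psi(t)$ is definable over $\code{\omega H}$. As $\ker\Psi$ has dimension $0$, we conclude that $\chi(t)\in\cl(\code{\omega H})$.

The tuple $\omega$ is generic in the four-dimensional set $(B\backslash H)^4$, and its orbit has dimension $3$. So $\dm(\omega/\code{\omega H},\chi(t))=3$. Let $\omega k$, with $k\in H$, be a copy of $\omega$ over $\code{\omega H}$ and $\chi(t)$. Then $k$ is generic over $\omega$, and the coordinates of $p_1k,p_2k,q_1k,q_2k$ have the same cross-ratio $\chi(t)$. Let $m$ be the M\"obius transformation taking the coordinates of $p_2,q_1,q_2$ to those of $p_2k,q_1k,q_2k$. Then $p_1\in E(k,m)$, and $p_1$ is generic over $k,m$. So $m$ is a branch of $k$.
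\end{proof}

Fix a generic $g$ which has a branch. So far, different generic points might lie on different branches of $g$. We rule this out by comparing poles.

\begin{claim}\label{cl-pole}
The map $m_p$ is the same for all $p$ generic over $g$.
\end{claim}
\begin{proof}
Let $p,p'$ be generic over $g$. Take $b\in B$ generic over $g,p,p'$, and let $h=gbg^{-1}$. This is transversal, since $(x,xh)g=(xg,xgb)$. The point $z=xh^{-1}=xgb^{-1}g^{-1}$ is generic over $g$, so $\alpha(z)\neq r_g$.

From $(ph)g=(pg)b$ we get $\alpha(ph)=\alpha(p)\,m_p\,\bar b\,m_{ph}^{-1}$. The composite lies in $\cl(g,b)$ and $p$ is generic over $g,b$, so the composite is a branch of $h$. By Claim \ref{cl-shape} it sends $r_h=\alpha(z)$ to $\infty$. Since $m_{ph}$ sends $\infty$ to $s_g$, we obtain $\alpha(z)\,m_p=s_g\bar b^{-1}$. The same holds for $p'$. This equation determines the constant $\kappa$, so $m_p=m_{p'}$.
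\end{proof}

Let $M$ be the set of $h\in H$ for which $E(h,m)$ contains all generic points over $h,m$, for some $m$. This $m$ is unique, and we call it $\pi(h)$. Then $M$ is a subgroup containing $B$ and $g$, and $\pi\colon M\to\PGL(F)$ is a homomorphism extending $b\mapsto\bar b$. We name $g$ and $\pi(g)$.

\begin{claim}\label{cl-ker}
If $h\in M$ fixes a generic point $p$, then $\pi(h)$ fixes $\alpha(p)$. Moreover, $\ker\pi=Z^0(H)$.
\end{claim}
\begin{proof}
Let $f\in BgB$ be generic over $p,h$. Then $p$ is generic over $f$, and also over $hf$. So $\alpha(p)\pi(hf)=\alpha(phf)=\alpha(pf)=\alpha(p)\pi(f)$. This proves the first statement.

Let $n\in\ker\pi$, and let $f\in BgB$ be generic over $n$. By Claim \ref{cl-branch}, $n^f\in\cl(\emptyset)$. As $f$ is generic in $H$, this gives $n\in Z^0(H)$.

Conversely, let $z\in Z^0(H)$ and let $p$ be generic over $z$. Take $f\in BgB$ generic over $p,z$, and let $f'$ be a copy of $f$ over $p,z,pf,z^f$. Then $h=f'f^{-1}\in M$ fixes $p$ and commutes with $z$, and $\dm(h/p,z)\geq2$. So $\pi(h)$ fixes both $\alpha(p)$ and $\alpha(pz)$, and $\dm(\pi(h)/p,z)\geq2$ by Claim \ref{cl-branch}. The stabilizer of two distinct points in $\PGL(F)$ has dimension $1$. Hence $\alpha(pz)=\alpha(p)$, and $z\in\ker\pi$.
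\end{proof}

The groups $\pi(U)$ and $\pi(U^g)$ are two distinct root subgroups of $\PSL(F)$. Every element of $\PSL(F)$ is a product of four elements taken alternately from them. Hence
\[
S:=\pi^{-1}(\PSL(F))=Z^0(H)\,UU^gUU^g
\]
is a definable subgroup of dimension $3$, and $\pi$ is definable on it.
\end{proof}

We use one classical result to pass from $S$ to $G$.

\begin{fact}\label{fact-aut}(Schreier--van der Waerden, Hua; see \cite{Di})
If $F$ is an infinite field, then every automorphism of $\PSL(F)$ is conjugation by a unique element of $\PGaL(F)$.
\end{fact}

\begin{theorem}\label{thm-3}
If $(G,X)$ is a tame $3$-action, then it is as in part \textup{(3)} of the Main Theorem.
\end{theorem}
\begin{proof}
As $G$ is reduced, Proposition \ref{prop-proj} gives a wide definable subgroup $S$, which we identify with $\PSL(F)$. Let $J$ be a wide definable subgroup of $S$. Its intersection with a Borel subgroup is an extension of a one-dimensional group of translations by a broad subgroup of $F^\times$. By Lemma \ref{lem-onto}, $J$ contains the corresponding root subgroup. This holds for every Borel subgroup, so $J=S$. Taking $J=S\cap S^g$, we see that $S$ is normal in $G$.

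We have $C_G(S)=1$ because $G$ is reduced. So $G\leq\PGaL(F)$ by Fact \ref{fact-aut}. The action of $G$ on $\PG(F)$ is definable, being its action on the root subgroups of $S$. For generic $p$, the two-dimensional group $S_p$ fixes $\alpha(p)$ and no other point of $\PG(F)$. Since $G_p$ normalizes $S_p$, it fixes $\alpha(p)$. By definable primitivity, $G_p$ is the full stabilizer of $\alpha(p)$.
\end{proof}

\begin{proposition}\label{prop-4}
There is no tame $4$-action.
\end{proposition}
\begin{proof}
Let $(H,X)$ be one, and let $x,y,z$ be independent generic with $H_{xyz}$ almost abelian. Each of $H_x,H_y,H_z$ gives a tame $3$-action. Let $F_x,S_x,\pi_x,\alpha_x$ be given by Proposition \ref{prop-proj} for $H_x$, with parameters independent from $y,z$ over $x$. Do the same for $y$ and for $z$. The group $T=S_x\cap S_y\cap S_z$ has dimension $1$.

For $t\in T$, the element $\pi_x(t)$ fixes the distinct points $\alpha_x(y)$ and $\alpha_x(z)$. Let $\chi_{xy}(t)$ and $\chi_{xz}(t)$ be the scalars by which it acts on the root subgroups at these points. Then $\chi_{xz}=\chi_{xy}^{-1}$, and $\chi_{xy}(T)$ is broad. Define the other four characters in the same way.

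For homomorphisms $\chi,\chi'$ from $T$ to multiplicative groups of fields, write $\chi\approx\chi'$ if they satisfy the same relations $\sum_i n_i\chi(t_i)=0$ with $n_i\in\mathbb Z$ and $t_i\in T$. Note that $\chi\approx\chi'$ implies $\chi^{-1}\approx(\chi')^{-1}$.

We show that $\chi_{xy}\approx\chi_{yx}$. The group $K=S_x\cap S_y$ has dimension $2$, and $\pi_x(K)$ fixes $\alpha_x(y)$. So $\pi_x(K)$ is a two-dimensional group of affine maps. Such a group is reduced, and its translations form a non-trivial subgroup $A_x$, which is its largest abelian normal subgroup. In particular the kernel of $\pi_x$ on $K$ is $Z^0(K)$. The same holds for $\pi_y$. We thus get an isomorphism $\pi_x(K)\to\pi_y(K)$ which maps $A_x$ onto $A_y$ and respects the action of $T$. So $\sum n_it_i$ annihilates $A_x$ if and only if it annihilates $A_y$, as required.

The same argument applies to the other two pairs, and therefore
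\[
\chi_{xy}\approx\chi_{yx}=\chi_{yz}^{-1}\approx\chi_{zy}^{-1}=\chi_{zx}\approx\chi_{xz}=\chi_{xy}^{-1}.
\]
Name all parameters. Take independent generic $\lambda_1,\lambda_2\in\chi_{xy}(T)$, and let $(\lambda_3,\lambda_4)$ be a copy of $(\lambda_1,\lambda_2)$ over $\lambda_1-\lambda_2$. Then $\dm(\lambda_3/\lambda_1,\lambda_2)\geq1$. From $\lambda_1-\lambda_2=\lambda_3-\lambda_4$ and $\chi_{xy}\approx\chi_{xy}^{-1}$ we get $\lambda_1^{-1}-\lambda_2^{-1}=\lambda_3^{-1}-\lambda_4^{-1}$. Hence $\lambda_1\lambda_2=\lambda_3\lambda_4$. So $\lambda_3$ is a root of $\xi(\xi-\lambda_1+\lambda_2)=\lambda_1\lambda_2$, and is algebraic over $\lambda_1,\lambda_2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
Let $k=\dm(G)$. By Lemma \ref{lem-genpos}, the stabilizer of $k-1$ independent generic points is a last stabilizer. If some last stabilizer is not wild, then $(G,X)$ is a tame $k$-action. If $k\geq4$, fixing $k-4$ of the points that witness tameness gives a tame $4$-action, contrary to Proposition \ref{prop-4}. The cases $k=1,2,3$ are Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-3}.
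\end{proof}

\section{Fine, Supersimple and Pseudofinite Permutation Groups}\label{sec-app}

We first describe wild groups when the dimension is fine. The description is folklore.

\begin{lemma}\label{lem-wild}
Suppose the dimension is fine. Then every definable group satisfies the $\Mc$-condition, and every definable permutation group satisfies the $\Ms$-condition. If $T$ is wild, then $Z^0(T)$ is finite, and $\bar T=T/Z^0(T)$ is as in part \textup{(4)} of Corollary \ref{cor-fine}. Moreover, $\bar T$ has a definable simple subgroup of finite index.
\end{lemma}
\begin{proof}
A definable subgroup of infinite index has smaller dimension. So a definable group $H$ has no descending chain of definable subgroups with $\dm(H)+1$ steps of infinite index. By compactness, this gives both chain conditions.

If $T$ is wild, then $Z^0(T)$ has dimension $0$, so it is finite and $\bar T$ is reduced. Hence non-trivial elements of $\bar T$ have one-dimensional classes and finite centralizers. The set of classes has dimension $0$, so it is finite, and $\bar T$ has finite exponent. Suppose $\bar T$ has an involution, and let $i,j$ be independent generic in its class. Then $ij\neq1$, and $\dm(i/ij)\geq1$. So $ij$ is inverted by infinitely many elements and has an infinite centralizer, a contradiction. Thus the exponent is odd.

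The normal subgroups of $\bar T$ are unions of classes. So they are definable and finite in number, and the non-trivial ones have finite index. Let $N$ be the smallest non-trivial one. It is again wild and reduced, so its non-trivial normal subgroups have finite index. Each of them therefore contains a non-trivial normal subgroup of $\bar T$. Hence $N$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-fine}]
By Lemma \ref{lem-wild}, $(G,X)\in\mathcal T$, and (4) holds if all last stabilizers are wild. Otherwise the Main Theorem applies, and wide subgroups have finite index. In dimensions $2$ and $3$, the field automorphisms induced by $G$ therefore form a finite group. A definable automorphism of order $n$ has a fixed field $F_0$ with $1=\dm(F)=n\cdot\dm(F_0)$. So this group is trivial.

A last stabilizer as in (4) is wild. Conversely, suppose the theory defines a wild group, and let $N$ be the simple group given by Lemma \ref{lem-wild}. Then $N\times N$ acts faithfully and primitively on $N$ by left and right multiplication. Its last stabilizers are the point stabilizers, which are isomorphic to $N$. So this action is of type (4).
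\end{proof}

In supersimple theories the Main Theorem also applies in infinite rank.

\begin{corollary}
Let $(G,X)$ be a definably primitive permutation group in a supersimple theory, with $SU(X)=\omega^\alpha+\beta$ and $\beta<\omega^\alpha$. Then the coefficient of $\omega^\alpha$ in the $SU$-rank is a dimension for which $(G,X)\in\mathcal T$. In particular, if some last stabilizer is not wild, then $SU(G)<\omega^\alpha\cdot4$ and $(G,X)$ is as in the Main Theorem.
\end{corollary}
\begin{proof}
In a simple theory, intersections of uniformly definable subgroups satisfy the descending chain condition up to bounded index \cite[Theorem 4.2.12]{WS}. This gives the $\Mc$- and $\Ms$-conditions. The first paragraph of the proof of Lemma \ref{lem-genpos} does not use the dimension. It shows that some finite tuple has a finite stabilizer, so $G$ embeds definably in a power of $X$. Hence all the ranks involved are below $\omega^{\alpha+1}$, and the coefficient of $\omega^\alpha$ is additive by the Lascar inequalities.
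\end{proof}

We end with the pseudofinite case. The following result is the only place where finite group theory enters, and it does not depend on CFSG.

\begin{fact}\label{fact-wagner}(\cite[Theorem 4.11]{WD})
A pseudofinite $\Mc$-group of positive dimension, for an additive dimension in the sense of \cite{WD}, has a definable finite-by-abelian subgroup of positive dimension.
\end{fact}

\begin{corollary}\label{cor-psf}
Let $(G,X)\in\mathcal T$ be pseudofinite, with an additive integer-valued dimension in the sense of \cite{WD,Zou}. Then $\dm(G)\leq3$ and $(G,X)$ is as in the Main Theorem, with $F$ pseudofinite. In particular, part \textup{(3)} of the Main Theorem of \cite{Zou} holds without the hypothesis \textup{(EX)}, and does not depend on CFSG.
\end{corollary}
\begin{proof}
Infinite groups and fields interpretable in a pseudofinite structure are pseudofinite. By Fact \ref{fact-wagner}, no last stabilizer is wild.
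\end{proof}

\end{document}
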